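\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dcomp}{\mathrel{\widehat{<}}}
\newcommand{\opFM}{\operatorname{FindMin}}
\newcommand{\opEM}{\operatorname{ExtractMin}}
\newcommand{\opIS}{\operatorname{Insert}}
\newcommand{\opDK}{\operatorname{DecreaseKey}}
\newcommand{\ExpSearch}{\operatorname{ExpSearch}}
\newcommand{\Prev}{\operatorname{Prev}}
\newcommand{\Next}{\operatorname{Next}}
\newcommand{\pR}{\widehat{R}}

\title{A Short Analysis of Learning-Augmented Priority Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benomar and Coester showed that a skip list, given dirty comparisons, pointer
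predictions or rank predictions, extracts the minimum in constant time and inserts
a key with a number of comparisons logarithmic in the prediction error. They also
showed that this is optimal. We give a short proof of these results, for the same
algorithms and with all the runtime guarantees. The three upper bounds follow from
one union bound, applied to three sets of keys. The three lower bounds follow from
one counting argument.
\end{abstract}

\section{Introduction}

A priority queue can sort, so in the comparison model one of its operations must
cost $\Omega(\log n)$. \citet{BC24} proved that predictions replace the size $n$ in
this bound by the prediction error. Their result covers three prediction models,
each with its own analysis. We show that a single estimate suffices: in each model,
the cost of an insertion is controlled by a small set of keys that does not depend
on the random choices of the data structure.

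\subsection{Problem definition}

A priority queue holds a set $\Q$ of $n$ keys from a totally ordered universe and
supports $\opFM$, $\opEM$, $\opIS$ and $\opDK$. As in \citep{BC24}, elements with
equal keys are grouped using a hash map, so the key $u$ to be inserted is not in
$\Q$. We assume $\Q\neq\emptyset$, since otherwise there is nothing to search. The
operations and predictions are fixed independently of the algorithm's coins.

Write $r(x,\Q)=\#\{y\in\Q: y\le x\}$. The \emph{neighbors} of a key $x$ are the
largest key of $\Q$ below $x$ and the smallest key of $\Q$ above $x$, when they
exist. Inside asymptotic notation, $\log x$ stands for $\log_2(x+2)$.

\paragraph{Dirty comparisons}
Besides the exact, or \emph{clean}, comparison $u<x$, the algorithm can ask for an
unreliable one, written $u\dcomp x$. This relation need not be transitive. The
error $\eta(u,\Q)$ is the number of keys $x\in\Q$ on which the two answers differ.

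\paragraph{Pointer predictions}
The key $u$ arrives with a pointer to some $v\in\Q$, a guess of its predecessor.
The error is $\vec\eta(u,\Q)=|r(u,\Q)-r(v,\Q)|$.

\paragraph{Rank predictions}
An unknown number $N$ of distinct keys is inserted overall. Each key $u$ arrives
with a positive integer $\pR(u)$, a guess of its rank $R(u)$ among these $N$ keys.
The error is $\Delta=\max_u|R(u)-\pR(u)|$.

\subsection{Our results}

We reprove the main result of \citep{BC24}, which consists of their upper bounds
(Theorems 3.2, 3.3 and 3.4 of the arXiv version) and matching lower bounds
(Theorem 4.1). These are Theorems \ref{thm:pointer}, \ref{thm:dirty},
\ref{thm:rank} and \ref{thm:lower} below. The algorithms are theirs, up to the
handling of boundary cases. We do not revisit their preliminary results on binary
heaps.

Lemma \ref{lem:climb} concerns a fixed set $B$ of keys in a skip list. It says that
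on the levels occupied by $B$, the \emph{longest} search path to a key of $B$ has
expected length $O(\log\#B)$. Each upper bound then amounts to choosing $B$, as in
Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Cost of the search} & \textbf{Set $B$} & \textbf{Bound}\\ \hline
Pointer model & keys within $\vec\eta+1$ positions of $u$ & $O(\log\vec\eta)$\\ \hline
Dirty model, dirty phase & all keys & $O(\log n)$\\ \hline
Dirty model, clean phase & miscompared keys, their neighbors, and those of $u$
  & $O(\log\eta)$\\ \hline
Rank model & keys within $4\Delta+2$ positions of $u$ & $O(\log\Delta)$\\ \hline
\end{tabular}
\caption{Expected number of comparisons per insertion, and the set that bounds it.}
\label{tab}
\end{table}

The proof is simpler than the original in three ways.
\begin{itemize}
\item Lemma \ref{lem:climb} replaces the recurrence for the search cost and the
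quoted estimate on maxima of geometric variables. Since it bounds a maximum over
$B$, it also settles two points that the original proof passes over: the dirty
search does not follow the path to a fixed target, and the key it returns is
correlated with the skip list. We never condition on the outcome of a search.
\item For rank predictions, a direct count (Lemma \ref{lem:rank}) replaces the
induction over subsets of keys in \citep[Lemma 3.5]{BC24}, the longest step of the
original proof.
\item The lower bounds are proved directly. The original derives them by reductions
from a strengthened form of a sorting lower bound of \citet{BaiC23}.
\end{itemize}
The only data structure used as a black box is the van Emde Boas tree. As in
\citep{BC24}, it is needed only for the runtime in the rank model.

\subsection{Related work}

\paragraph{Skip lists}
Skip lists are due to \citet{Pugh90}, as is the idea of reading a search path
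backwards as a sequence of coin tosses. Searching from a pointer at distance $d$ in
expected $O(\log d)$ time is known as finger search, and is classical for skip
lists \citep{PughCook} and treaps \citep{SA96}. For $B=\Q$, Lemma \ref{lem:climb}
and its proof are the textbook bound on the longest search path, whose exact
asymptotics were found by \citet{Dev92}. Our contribution is to localize this
argument to an arbitrary set $B$, and to observe that a dirty search always stops
in a small fixed set.

\paragraph{Dirty comparisons}
\citet{BaiC23} introduced this model and the scheme of a dirty search followed by a
clean correction. They analyze it for a random insertion order by tracking subtree
sizes in a search tree. We take from \citep{BC24} the observation that a dirty
search in a skip list makes no mistake above the tallest miscompared key.

\paragraph{Rank predictions}
\citet{MMNS23} studied this model for list labeling. The fact that close predicted
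ranks force close true ranks is used there and in \citep{BC24}. Proving lower
bounds with blocks whose size is the error is also standard; see
\citep{BaiC23,MMNS23}.

\section{Skip lists}

A skip list is a sequence of sorted, doubly linked lists called levels. Level $1$
contains all of $\Q$. Each key on level $\ell$ tosses a fair coin to decide whether
it also appears on level $\ell+1$. (Any other fixed bias changes only the
constants.) The \emph{height} $h(w)$ is the number of levels containing $w$, so
$\Pr(h(w)>k)=2^{-k}$. For $B\subseteq\Q$, let $h(B)=\max_{w\in B}h(w)$.

Two sentinels $\pm\infty$ belong to every level, and comparisons with them are
always correct. Only the levels up to $h(\Q)+1$ are stored. The copy of $w$ on
level $\ell$ is the \emph{node} $(w,\ell)$. It is linked to the copies of $w$ just
above and below it, and to the adjacent keys $\Prev(w,\ell)$ and $\Next(w,\ell)$ on
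its level.

\paragraph{Climbs}
The \emph{left climb} from $v$ is the walk that starts at $(v,1)$, goes up whenever
the current key appears on the next level, and otherwise takes one step to the
left. The \emph{right climb} is its mirror image. For a nonempty $B\subseteq\Q$,
let $C(B)$ be the largest number of nodes of level at most $h(B)$ on a left or
right climb from a key of $B$.

\begin{lemma}\label{lem:climb}
If $B\subseteq\Q$ is nonempty and does not depend on the coins, then
$\E[C(B)]=O(\log\#B)$.
\end{lemma}

\begin{proof}
Fix a starting key and a direction. The trajectory of the climb up to a node
$(w,\ell)$ depends only on coins of lower levels and on level-$\ell$ coins of keys
other than $w$. Hence, given the previous steps, each step goes up with probability
at least $1/2$. The number $U$ of upward steps among the first $4k$ therefore
satisfies $\E[2^{-U}]\le(3/4)^{4k}$, and Markov's inequality gives
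$\Pr(U<k)\le 2^k(3/4)^{4k}\le(2/3)^k$.

Let $m=\#B$. If $C(B)>4k$, then one of the $m$ keys has height above $k$, or one of
the $2m$ climbs has $U<k$. By the union bound,
\[
\Pr(C(B)>4k)\le m\,2^{-k}+2m\,(2/3)^k\le 3m\,(2/3)^k .
\]
Thus $\E[C(B)]\le 4\sum_{k\ge0}\min\{1,3m(2/3)^k\}=O(\log m)$.
\end{proof}

\paragraph{Updates}
The minimum is the first key of level $1$. Unlinking a key $w$ takes $O(h(w))$
time, which is $O(1)$ in expectation. To link a new key $u$ whose predecessor is
known, draw $h(u)$ and follow the left climb from the predecessor up to level
$h(u)$. This climb enters each level at the predecessor of $u$ on that level. It
takes at most $2$ expected steps per level, and $h(u)$ is independent of it with
mean $2$, so linking also takes $O(1)$ expected time.

None of this compares keys. Consequently, $\opFM$ and $\opEM$ take $O(1)$ expected
time, and $\opDK$ is an insertion followed by a deletion. It remains to bound the
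cost of finding the predecessor of $u$.

\paragraph{Top-down search}
At a node $(w,\ell)$, the top-down search asks whether $u<\Next(w,\ell)$. It steps
down if the answer is yes, and right otherwise. When it steps down from level $1$,
it returns $w$. We only start it at nodes where the first answer is yes. Whether it
uses clean or dirty comparisons, it has the following two properties.
\begin{enumerate}
\item[(P1)] After stepping down from $(a,\ell+1)$, it stays in $[a,b)$, where
$b=\Next(a,\ell+1)$.
\item[(P2)] Read backwards, its path is an initial part of the left climb from the
key it returns.
\end{enumerate}
For (P1), the search was told that $u<b$, so it never steps onto $b$. It cannot jump
over $b$, which lies on all lower levels. For (P2), note that by (P1) a key reached
by a right step on level $\ell$ is absent from level $\ell+1$. The reversed path
thus goes left only when it cannot go up.

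\subsection{Pointer predictions}

In all three models, the position of $u$ is found by Algorithm \ref{alg:exp} from
some starting key $v$. In the pointer model, $v$ is the prediction.

\begin{algorithm}[h]
\caption{$\ExpSearch(\Q,v,u)$, from \citep{BC24}}\label{alg:exp}
\KwIn{Skip list $\Q$, key $v\in\Q$, new key $u>v$ (if $u<v$, run the mirror image)}
$w\gets v$\;
\While{$\Next(w,h(w))<u$}{$w\gets\Next(w,h(w))$\;}
\Return the result of the clean top-down search from $(w,h(w))$\;
\end{algorithm}

\begin{lemma}\label{lem:search}
Suppose that $B\subseteq\Q$ contains $v$ and the neighbors of $u$, and that every
key strictly between $v$ and $u$ has height at most $h(B)$. Then
$\ExpSearch(\Q,v,u)$ locates $u$ using $O(C(B))$ time and comparisons.
\end{lemma}

\begin{proof}
By symmetry, let $v<u$. The current key always lies in $[v,u)$, so the algorithm
stays on levels at most $h(B)$. It ends with $w<u<\Next(w,1)$, so it returns the
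predecessor of $u$, which belongs to $B$. The loop follows the right climb from
$v$. By (P2), the top-down search retraces the left climb from the predecessor.
Each phase thus visits at most $C(B)$ nodes.
\end{proof}

\begin{theorem}\label{thm:pointer}
With pointer predictions, a skip list performs $\opFM$ and $\opEM$ in $O(1)$
expected time, and $\opIS(u)$ in $O(\log\vec\eta(u,\Q))$ expected time.
\end{theorem}

\begin{proof}
Let $d=\vec\eta(u,\Q)$, and let $B$ consist of the $d+1$ keys closest to $u$ on each
side, or all the keys on that side if there are fewer. It contains $v$, the
neighbors of $u$, and all keys between $v$ and $u$. Apply Lemmas \ref{lem:search}
and \ref{lem:climb}.
\end{proof}

\subsection{Dirty comparisons}

Here the starting key is obtained by a dirty search.

\begin{algorithm}[h]
\caption{Search with dirty and clean comparisons, from \citep{BC24}}\label{alg:dirty}
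\KwIn{Skip list $\Q$, new key $u$}
$w\gets$ result of the dirty top-down search from $(-\infty,h(\Q)+1)$\;
$v\gets w$ if $w\neq-\infty$, and $v\gets\Next(w,1)$ otherwise\;
\Return $\ExpSearch(\Q,v,u)$\;
\end{algorithm}

\begin{theorem}\label{thm:dirty}
With dirty comparisons, a skip list performs $\opFM$ and $\opEM$ in $O(1)$ expected
time. In expectation, $\opIS(u)$ takes $O(\log n)$ time, $O(\log n)$ dirty
comparisons and $O(\log\eta(u,\Q))$ clean comparisons.
\end{theorem}

\begin{proof}
The dirty search visits at most $C(\Q)+1$ nodes. This follows from (P2) if
$w\in\Q$, and from $h(\Q)\le C(\Q)$ if $w=-\infty$. By Lemma \ref{lem:climb}, its
expected cost is $O(\log n)$.

Let $F$ be the set of keys of $\Q$ whose dirty comparison with $u$ is wrong. Let $B$
consist of $F$ and the neighbors of all keys in $F\cup\{u\}$. This set does not
depend on the coins, and $\#B\le3\eta(u,\Q)+2$. We check the hypotheses of
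Lemma~\ref{lem:search}.

First, the dirty comparisons place $u$ between the consecutive keys $w$ and
$\Next(w,1)$. If this is correct, then $v$ is a neighbor of $u$. If not, one of
these two keys is in $F$. Either way, $v\in B$.

Second, no key of $F$ appears above level $h(B)$. The dirty search therefore leaves
level $h(B)+1$ at a key $a$ with $a<u<b$, where $b=\Next(a,h(B)+1)$. By (P1),
$v\in[a,b]$. Every key strictly between $v$ and $u$ is thus strictly between $a$
and $b$, and has height at most $h(B)$.

By Lemmas \ref{lem:search} and \ref{lem:climb}, the clean search has expected cost
$O(\log\eta(u,\Q))$, which is also $O(\log n)$.
\end{proof}

\subsection{Rank predictions}

To insert $u$, choose $v\in\Q$ with the largest predicted rank not exceeding
$\pR(u)$. If there is none, choose $v$ with the smallest predicted rank. Ties are
broken by any fixed rule. Then run $\ExpSearch(\Q,v,u)$.

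\begin{lemma}\label{lem:rank}
At most $4\Delta$ keys of $\Q$ lie strictly between $u$ and $v$.
\end{lemma}

\begin{proof}
Write $\{u,v\}=\{a,b\}$ with $a<b$, and let $x\in\Q$ satisfy $a<x<b$. The choice of
$v$ rules out $\pR(a)<\pR(x)<\pR(b)$. Hence $\pR(x)\le\pR(a)$ or $\pR(x)\ge\pR(b)$.
As every prediction is within $\Delta$ of the true rank, these give respectively
\[
R(a)<R(x)\le R(a)+2\Delta
\qquad\text{or}\qquad
R(b)-2\Delta\le R(x)<R(b).
\]
This leaves at most $4\Delta$ values for $R(x)$, and distinct keys have distinct
ranks.
\end{proof}

To find $v$ quickly, we use a van Emde Boas (vEB) tree \citep{vEB77}. After an
initialization in $O(M\log\log M)$ time, it maintains a subset of $\{1,\dots,M\}$
under insertions, deletions, and predecessor and successor queries, in
$O(\log\log M)$ time each.

\begin{theorem}\label{thm:rank}
If all predicted ranks are $O(N)$, there is a priority queue with the following
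expected costs. $\opFM$ and $\opEM$ take $O(1)$ amortized time, and $\opIS$ takes
$O(\log\log N+\log\Delta)$ amortized time and $O(\log\Delta)$ comparisons.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rank}, $v$ is a pointer prediction with error at most
$4\Delta+1$. By Theorem \ref{thm:pointer}, inserting $u$ into the skip list takes
$O(\log\Delta)$ expected time and comparisons.

To find $v$, keep an array of $M$ buckets, where bucket $j$ is a doubly linked list
of the keys of $\Q$ with predicted rank $j$. Store the indices of the nonempty
buckets in a vEB tree. Finding $v$, adding a key and removing a key each take
$O(\log\log M)$ time and compare no keys. We charge each removal to the insertion
of the same key.

Start with $M=2$. Whenever a prediction exceeds $M$, double $M$ until it fits, and
rebuild the array and the tree in $O(M\log\log M)$ time, moving each bucket as a
whole. Since $M$ grows geometrically and stays $O(N)$, all rebuilds together cost
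$O(N\log\log N)$, which is $O(\log\log N)$ per insertion.
\end{proof}

\section{Lower bounds}

We consider priority queues, possibly randomized, that always answer correctly and
learn about the order of the keys only from clean comparisons and predictions. The
next theorem shows that the bounds above on clean comparisons are optimal at every
scale of the error, however many keys there are.

\begin{theorem}\label{thm:lower}
Fix one of the three models, an integer $k\ge1$ and a positive multiple $n$ of $k$.
Suppose that, on all inputs with $n$ keys and errors at most $k$, a priority queue
uses in expectation at most $I$ clean comparisons per $\opIS$ and $X$ per $\opEM$.
Then
\[
I+X\ge\log_2(k/e).
\]
In particular, if $\opEM$ uses $O(1)$ clean comparisons in expectation, then $\opIS$
cannot use $o(\log\eta(u,\Q))$, $o(\log\vec\eta(u,\Q))$ or $o(\log\Delta)$ of them
in the respective models.
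\end{theorem}

\begin{proof}
Cut a sorted sequence of $n$ keys into blocks of $k$ consecutive keys, and shuffle
each block uniformly and independently. Insert the resulting sequence
$a_1,\dots,a_n$ in order, then extract the minimum $n$ times. Give the predictions
that would be correct if nothing had been shuffled: $a_i\dcomp a_j$ if and only if
$i<j$; the pointer for $a_i$ is $a_{i-1}$ when $i\ge2$; and $\pR(a_i)=i$.

All errors are at most $k$. Indeed, dirty comparisons are wrong only inside a block,
and no key has left its block. The keys counted by the pointer error of $a_i$ all
lie in the block of $a_{i-1}$, since earlier blocks are below both $a_{i-1}$ and
$a_i$, and later blocks are not yet in the queue.

The predictions do not depend on the shuffle, while the order of extraction
determines it. Once the coins of the queue are fixed, its clean comparisons
therefore form a binary decision tree that distinguishes $L=(k!)^{n/k}$ equally
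likely inputs. Any $L$ leaves of a binary tree have average depth at least
$\log_2L$. Averaging over the coins and using $k!\ge(k/e)^k$, we obtain
\[
n(I+X)\ge\frac nk\log_2(k!)\ge n\log_2(k/e).
\]
Finally, if insertions with error $t$ cost at most $f(t)=o(\log t)$, we may take
$I=\max_{t\le k}f(t)=o(\log k)$. With $X=O(1)$, this contradicts the inequality for
large $k$.
\end{proof}

\end{document}
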